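# Short proofs for Liouville domains in $T^*\mathbb T^2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang and Zhu recently distinguished several subclasses of Liouville domains in $T^*\mathbb T^2$, found a codisc bundle that is not exact symplectomorphic to a flat one, constructed quasi-flats for two Banach–Mazur distances, and computed the normalized capacities of many flat codisc bundles. We give short proofs of these five theorems. The capacity theorem, originally proved with ECH capacities and ball packing criteria, follows from one explicit area-preserving map and a shear. The non-flat example, originally detected by a dynamical zeta function, follows from Gromov's intersection theorem and a volume count, and needs no exactness assumption.

## 1. Introduction

Among star-shaped domains in $(\mathbb R^{2n},\omega_{\rm std})$, the most computable are the toric domains
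$$X_\Omega=\{z\in\mathbb C^n\mid \pi(|z_1|^2,\dots,|z_n|^2)\in\Omega\},\qquad \Omega\subset\mathbb R^n_{\ge0}.$$
They have a counterpart in the cotangent bundle of $\mathbb T^n=\mathbb R^n/\mathbb Z^n$, equipped with $\lambda=\sum p_i\,dq_i$ and $\omega=d\lambda$. Indeed, polar coordinates give a symplectic embedding
$$\mathbb T^n\times{\rm int}(\Omega)\hookrightarrow X_\Omega,\qquad z_j=\sqrt{p_j/\pi}\,e^{2\pi i q_j}.\tag{1}$$

Zhang and Zhu [ZZ] consider the following subclasses of fiberwise star-shaped domains $X\subset T^*\mathbb T^2$.

- $\mathcal T$ consists of the *product domains* $\mathbb T^2\times A$, with $A\subset\mathbb R^2$ star-shaped.
- $\mathcal F$ consists of the unit codisc bundles $D_F^*\mathbb T^2$ of Finsler metrics. The flat ones form $\mathcal F_{\rm flat}=\mathcal F\cap\mathcal T$, and those with $A=-A$ form $\mathcal F_{\rm rev}\subset\mathcal F_{\rm flat}$.
- $\mathcal D$ consists of the *dynamically convex* domains, for which every contractible closed Reeb orbit on $\partial X$ has Conley–Zehnder index at least $3$.
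- $\mathcal S$ consists of the *systolically convex* domains, namely those $X\in\mathcal D$ with
$$\rho(X):=\frac{{\rm sys}(\partial X)^2}{\int_{\partial X}\lambda\wedge d\lambda}\le\frac14,$$
where ${\rm sys}$ is the least period of a closed Reeb orbit.

The main results of [ZZ] are listed there as Theorems A–F. We prove Theorems A–E in full, keeping their labels and using no lemma of [ZZ]. We do not treat Theorem F, which [ZZ] derives as a corollary of known results on monotone toric domains.

| Theorem | Ingredients in [ZZ] | Ingredients here |
|---|---|---|
| A | nine separate constructions, corner estimates, hyperbolic pairs of pants | four fibers, one cotangent lift, one explicit metric |
| B | zeta function, Morse–Bott and bumpy perturbations | Gromov's intersection theorem and volume |
| C | the quasi-flats of [CGH], transferred to $T^*\mathbb T^2$ | one packing inequality |
| D | shape invariant | the same idea, with simpler domains |
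| E | the embedding criterion of [CMM], ECH capacities, Wulff's inequality, Pick's theorem, [BBZ] | one formula, a shear, Minkowski's theorem |

Earlier work, and the ideas taken from it, are discussed after each statement in Section 2.

## 2. Main results

### 2.1. Distinguishing subclasses

**Theorem A.** We have $\mathcal T\cup\mathcal S\subset\mathcal D$ and $\mathcal F_{\rm rev}\subsetneq\mathcal F_{\rm flat}\cap\mathcal S$, while $\mathcal F\not\subset\mathcal D$. Within $\mathcal D$, all eight combinations of belonging or not belonging to $\mathcal T$, $\mathcal F$ and $\mathcal S$ occur. Thus regions (1)–(9) of [ZZ, Figure 2] are non-empty, and every containment there is strict.

As in [ZZ], we use the triangle of [ABT], cotangent lifts, and a figure-eight geodesic. The device of straightening a figure eight near its crossing also appears in [Pet, §6].

**Theorem B.** Let $r(q)=1+\sin^2(2\pi q_1)\sin^2(2\pi q_2)$, and let $U=\{|p|\le r(q)\}\in\mathcal F$ be the codisc bundle of the Riemannian metric $r^2|dq|^2$. Then ${\rm int}(U)$ is not symplectomorphic to the interior of any domain in $\mathcal T$.

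This is stronger than the statement in [ZZ], which excludes only exact symplectomorphisms and domains in $\mathcal F_{\rm flat}$. The proof compares the volume with the shape invariant of Sikorav and Eliashberg [Sik, Eli]. Yuan [Yua] uses such a comparison to rule out Lagrangian torus fibrations on a Kähler surface. In his example the shape is too large, and in ours it is too small.

### 2.2. Large-scale geometry on $T^*\mathbb T^n$

Let $C\cdot U$ denote fiberwise scaling. The *coarse Banach–Mazur distance* $d_{\rm BM}(U,V)$ is the infimum of $\ln C$ over those $C>1$ for which there are symplectic embeddings $U\hookrightarrow C\cdot V$ and $V\hookrightarrow C\cdot U$.

The *homological* distance $d_{\rm HBM}$ allows only embeddings $\varphi$ such that $\varphi^*\lambda-\lambda$ is exact and $\varphi^*$ is the identity on $H^1(\mathbb T^n;\mathbb R)$. For toric domains $X_\Omega$ it is defined by using the domains $\mathbb T^n\times{\rm int}(\Omega)$.

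**Theorem C.** For every $N$, the space $(\mathbb R^N,|\cdot|_\infty)$ embeds quasi-isometrically into $(\mathcal T,d_{\rm BM})$.

Cristofaro-Gardiner and Hind [CGH] proved the analogue in $\mathbb R^4$, and [ZZ] quotes it. We do not use their theorem, but we do use their idea of applying ECH capacities to balls of widely separated sizes. Our simplification is to index the domains by finite subsets of $[0,\infty)$. A single Cauchy–Schwarz estimate then compares $d_{\rm BM}$ with the Hausdorff distance.

**Theorem D.** Let $n\ge2$. For every $N$, the space $(\mathbb R^N,|\cdot|_\infty)$ embeds isometrically, with respect to $d_{\rm HBM}$, into (i) the fiberwise star-shaped domains in $T^*\mathbb T^n$, and (ii) the toric domains in $\mathbb R^{2n}$.

In [ZZ], part (ii) is stated for $\mathbb R^N_{\ge0}$. The obstruction is Sikorav's [Sik], here as there, and only the choice of domains is new.

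### 2.3. Normalized capacities

Let $B(a)=\{\pi|z|^2\le a\}$ and $Z(a)=\{\pi|z_1|^2\le a\}$ in $\mathbb C^2$. A *ball-normalized capacity* $c$ is monotone under symplectic embeddings, scales linearly with the symplectic form, and equals $a$ on both $B(a)$ and $Z(a)$.

**Theorem E.** Let $X=D_F^*\mathbb T^2\in\mathcal F_{\rm rev}$. Suppose that either

1. $F(v_1,v_2)=F(v_1,-v_2)$ for all $v$, or
2. $\rho(X)\le\frac18$.

Then $c(X)=2\,{\rm sys}(\partial X)$ for every ball-normalized capacity $c$.

The upper bound is due to Benedetti, Bimmermann and Zehmisch [BBZ]. Embedding balls into the product of a square and a diamond, and then shearing, is a method of Latschev, McDuff and Schlenk [LMS, §4], building on Traynor [Tra]. Ito [Ito] has a related lower bound for Seshadri constants. What we add is that either hypothesis forces a sheared diamond of the optimal size into the fiber. We also give the ball embedding in closed form.

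**Remark 2.1.** The recent preprint [OAI] proves that the product of a symmetric convex body and its polar has Gromov width $4$. Combined with [BBZ], this gives Theorem E without hypotheses 1 and 2. That route passes through a theorem that implies the symmetric Mahler conjecture. Our proof is elementary, but does not reach this more general statement.

## 3. Proofs

### 3.1. Preparations

Let $A\subset\mathbb R^2$ be smooth and star-shaped. Let $H$ be the positively $1$-homogeneous function equal to $1$ on $\partial A$, and put $h_A(m)=\max_{p\in A}\langle p,m\rangle$.

The Reeb flow on $\mathbb T^2\times\partial A$ is $(q,p)\mapsto(q+t\nabla H(p),p)$. Its closed orbits of period $T$ therefore correspond to the solutions of
$$T\,\nabla H(p)=m\in\mathbb Z^2\setminus\{0\},\qquad p\in\partial A.\tag{2}$$
Such an orbit projects to the class $m\ne0$ in $\pi_1(\mathbb T^2)$, so $\mathcal T\subset\mathcal D$. Euler's identity gives $T=\langle p,m\rangle$.

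Write $s(A)={\rm sys}(\mathbb T^2\times\partial A)$. A point of $A$ maximizing $\langle\cdot,m\rangle$ solves (2), and for convex $A$ every solution is such a point. Hence
$$s(A)\le\min_{m\in\mathbb Z^2\setminus\{0\}}h_A(m),\ \text{ with equality for convex }A,\qquad \rho(\mathbb T^2\times A)=\frac{s(A)^2}{2\,{\rm area}(A)}.\tag{3}$$
For non-smooth convex $A$ we define $s(A)$ by this minimum, which is the limit under convex smoothing.

We also use *Minkowski's theorem*: a compact convex set $K=-K\subset\mathbb R^2$ of area at least $4$ contains a non-zero lattice point.

Put $Q=(-\frac12,\frac12)^2$ and $\Diamond(s)=\{|p_1|+|p_2|<s\}$.

**Lemma 3.1.** If $a<2s$, then $B(a)$ embeds symplectically into $Q\times\Diamond(s)$.

*Proof.* Fix $\delta>0$. For $z\in\mathbb C$ put
$$E=\delta+\tfrac\pi2|z|^2,\qquad x+iy=z\sqrt{\tfrac\pi2(E+\delta)}.$$
This is a diffeomorphism of the plane. It preserves the polar angle $\theta$ and satisfies $x^2+y^2=E^2-\delta^2$. Therefore
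$$dx\wedge dy=E\,dE\wedge d\theta=\pi E\,\omega_{\rm std}.$$
Next define a diffeomorphism $(x,y)\mapsto(q,p)$ onto $(-\frac12,\frac12)\times\mathbb R$ by
$$x=\sqrt{y^2+\delta^2}\,\tan\pi q,\qquad y=-p\cos\pi q.$$
Then $E=\sqrt{y^2+\delta^2}/\cos\pi q>|p|$, and
$$dx\wedge dy=\frac{\pi E}{\cos\pi q}\,dq\wedge dy=\pi E\,dp\wedge dq.$$
So $z\mapsto(q,p)$ is symplectic, with $|p|<\frac\pi2|z|^2+\delta$. Applied to both coordinates of $\mathbb C^2$, it sends $B(a)$ into $Q\times\Diamond(\frac a2+2\delta)$. Take $\delta$ small. ∎

The formula comes from the action-angle coordinates of the classical Pöschl–Teller Hamiltonian $E^2=p^2+\delta^2/\cos^2\pi q$.

Gromov's intersection theorem [Gro, §2.3.B] says that a closed exact Lagrangian submanifold of the cotangent bundle of a closed manifold meets the zero section. Translating the fibers by $-\alpha$ gives the following form of it, where ${\rm pr}$ is the projection to the base.

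**Lemma 3.2.** Let $f:\mathbb T^n\to T^*\mathbb T^n$ be a Lagrangian embedding and $\alpha$ a closed $1$-form on $\mathbb T^n$. If $f^*(\lambda-{\rm pr}^*\alpha)$ is exact, then $f(\mathbb T^n)$ meets the graph of $\alpha$.

### 3.2. Proof of Theorem A

**The inclusions.** We saw that $\mathcal T\subset\mathcal D$, and $\mathcal S\subset\mathcal D$ by definition. Let $A=-A$ be convex, with polar $A^\circ$, and put $s=s(A)$. By (3), the interior of $sA^\circ$ contains no non-zero lattice point, so $s^2\,{\rm area}(A^\circ)\le4$. Mahler's planar inequality ${\rm area}(A)\,{\rm area}(A^\circ)\ge8$ [Mah] now gives $\rho\le\frac14$. Thus $\mathcal F_{\rm rev}\subset\mathcal S$.

**Four fibers.** Let $A_1$ be the unit disc centered at $(0,\frac12)$. It is not centrally symmetric, and (3) with $m=(1,0)$ gives $\rho\le\frac1{2\pi}<\frac14$.

Let $A_2$ be a smooth convex domain with positively curved boundary and area less than $2$, containing the triangle with vertices $(1,0),(0,1),(-1,-1)$. This is possible because the triangle has area $\frac32$. For $m\in\mathbb Z^2\setminus\{0\}$ we have
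$$h_{A_2}(m)\ge\max(m_1,m_2,-m_1-m_2)\ge1,$$
so $\rho>\frac14$.

Obtain $A_i'$ from $A_i$ by adding $k^{-3/2}\sin k\theta$ to its radial function. For large integers $k$ this perturbation is $C^1$-small. Its second derivative takes large positive values, so $A_i'$ is not convex.

For $A_1'$, the bound (3) still gives $\rho<\frac14$. For $A_2'$, any sequence of solutions of (2) with bounded $T$ and $k\to\infty$ has a subsequence along which $m$ is constant and $(T,p)$ converges. The limit solves (2) for $A_2$. Hence $\liminf s(A_2')\ge s(A_2)$, and $\rho>\frac14$ persists.

**Leaving $\mathcal T$.** Let $g$ be a diffeomorphism of $\mathbb R/\mathbb Z$ with positive non-constant derivative, and put
$$\Phi(q,p)=\big(g(q_1),\,q_2,\,p_1/g'(q_1),\,p_2\big).$$
This map preserves $\lambda$ and is linear on fibers, so it does not affect membership in $\mathcal D$, $\mathcal S$ or $\mathcal F$. The fibers of $\Phi(\mathbb T^2\times A)$ have non-constant area, so this domain is not in $\mathcal T$. We obtain all eight combinations, numbered as in [ZZ]:

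| $A$ | in $\mathcal F$ | in $\mathcal S$ | $\mathbb T^2\times A\in\mathcal T$ | $\Phi(\mathbb T^2\times A)\notin\mathcal T$ |
|---|---|---|---|---|
| $A_1$ | yes | yes | (1) | (4) |
| $A_1'$ | no | yes | (2) | (3) |
| $A_2$ | yes | no | (5) | (6) |
| $A_2'$ | no | no | (7) | (8) |

Example (1) is not in $\mathcal F_{\rm rev}$.

**Example (9), in $\mathcal F\setminus\mathcal D$.** In a small disc in $\mathbb T^2$, draw a smooth figure eight $\gamma$ whose branches are straight near their transverse crossing. Let $t\in\mathbb R/L\mathbb Z$ be its Euclidean arclength, $\kappa(t)$ its curvature, and $y$ the normal coordinate. On a thin neighborhood of $\gamma$ use the metric
$$(1+\kappa(t)^2y^2)^2\,dt^2+dy^2.$$
It is well defined, because near the crossing both branches give the Euclidean metric. Extend it to $\mathbb T^2$ using a cutoff function.

Now $\gamma=\{y=0\}$ is a geodesic, with Gaussian curvature $-2\kappa^2$ along it. It is contractible and has turning number zero. So its lift is a contractible Reeb orbit in the unit cotangent bundle $\mathbb T^2\times S^1$.

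The horizontal and vertical directions trivialize the contact structure globally. In this trivialization, the linearized flow $\Psi_t\in SL_2(\mathbb R)$ acts on $(j,j')$ by the Jacobi equation $j''=2\kappa^2j$. Thus every $\Psi_t$ with $t\ge0$ has non-negative entries. Since $\kappa\not\equiv0$, both diagonal entries of $\Psi_L$ exceed $1$.

Hence $\Psi_L$ is positive hyperbolic, and has an eigenvector in the first quadrant. This vector stays in that quadrant under all $\Psi_t$, so it makes no half-turn. The Conley–Zehnder index is therefore $0<3$. ∎

### 3.3. Proof of Theorem B

Suppose $\varphi:\mathbb T^2\times{\rm int}(A)\to{\rm int}(U)$ is a symplectomorphism, with $A$ star-shaped. Comparing volumes gives
$${\rm area}(A)=\pi\int r^2\ge\pi\Big(\int r\Big)^2=\frac{25\pi}{16}>4.\tag{4}$$
Identify $H^1$ of both domains with $\mathbb R^2$ using $dq_1,dq_2$. Then $\varphi^*$ is a matrix $M\in GL_2(\mathbb Z)$. Put $\beta=[\varphi^*\lambda-\lambda]\in\mathbb R^2$.

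Fix $p\in{\rm int}(A)$, and let $f=\varphi(\cdot,p)$ and $c=M^{-1}(p+\beta)$. For every $R>0$, the closed form
$$\alpha=(c_1+R\sin2\pi q_1)\,dq_1+c_2\,dq_2$$
satisfies $[f^*{\rm pr}^*\alpha]=Mc=p+\beta=[f^*\lambda]$. By Lemma 3.2, its graph meets $U$ over some point $q$.

At that point $|c_1+R\sin2\pi q_1|\le r(q)\le2$. Consequently
$$|c_2|\le r(q)\le1+\sin^22\pi q_1\le1+\Big(\frac{2+|c_1|}{R}\Big)^2.$$
Letting $R\to\infty$ gives $|c_2|\le1$, and by symmetry $|c_1|\le1$. So the area-preserving map $p\mapsto M^{-1}(p+\beta)$ sends ${\rm int}(A)$ into $[-1,1]^2$. This contradicts (4). ∎

### 3.4. Proofs of Theorems C and D

We use the following standard properties of the ECH capacities $c_k$.

- They are monotone under symplectic embeddings, and
$$c_k\Big(\bigsqcup_i B(a_i)\Big)=\max\Big\{\sum d_ia_i\ \Big|\ d_i\in\mathbb Z_{\ge0},\ \sum(d_i^2+d_i)\le2k\Big\}.\tag{5}$$
See [Hut] and [CCFHR, Remark 1.5].
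- A rational concave toric domain with weight expansion $(a_i)$ has the same capacities as $\bigsqcup B(a_i)$ [CCFHR, Theorem 1.4].

For a finite sequence $a_1\ge a_2\ge\dots>0$, put
$$W(a)=\Big\{p\ \Big|\ 0\le p_2\le a_1,\ \ 0\le p_1\le\sum_i\max(a_i-p_2,0)\Big\}.$$

**Lemma 3.3.** If $k$ disjoint copies of $B(b)$ embed symplectically into ${\rm int}(X_{W(a)})$, then $kb^2\le2\sum_{i\le k}a_i^2$.

*Proof.* The domain $X_{W(a)}$ is rational and concave. The weight expansion first removes the triangle $p_1+p_2\le a_1$, and then applies $p\mapsto(p_1+p_2-a_1,p_2)$ to the remainder. This produces $W(a_2,a_3,\dots)$. So the weights are exactly the $a_i$.

In (5), at most $k$ of the $d_i$ are non-zero, and $\sum d_i^2\le2k$. By the Cauchy–Schwarz inequality,
$$kb\le c_k\Big(\bigsqcup_{1}^{k}B(b)\Big)\le c_k(X_{W(a)})\le\Big(2k\sum_{i\le k}a_i^2\Big)^{1/2}.\qquad∎$$

For a finite non-empty set $S\subset[0,\infty)$, put
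$$\Omega_S=\bigcup_{s\in S}[0,e^{3s}]\times[0,e^{-s}],\qquad U_S=\mathbb T^2\times\Omega_S.$$
Let $d_H$ denote the Hausdorff distance.

**Proposition 3.4.** If $S$ and $S'$ have at most $m$ elements each, then
$$d_H(S,S')-\tfrac12\ln(128m)\le d_{\rm BM}(U_S,U_{S'})\le3\,d_H(S,S').$$

*Proof.* The upper bound is given by inclusions of rectangles.

For the lower bound, suppose $U_S\hookrightarrow C\cdot U_{S'}$. Fix $s\in S$ and put $k=\lfloor e^{4s}\rfloor\ge\frac12e^{4s}$. The rectangle belonging to $s$ contains $k$ disjoint open squares of side $e^{-s}$. By Lemma 3.1, $k$ disjoint copies of $B(\frac12e^{-s})$ embed into ${\rm int}(U_S)$.

Form the sequence $a$ by listing $2Ce^{-t}$ exactly $\lceil e^{4t}\rceil$ times for each $t\in S'$. When $p_2\le Ce^{-t}$, the terms belonging to $t$ contribute at least $Ce^{3t}$ to the sum defining $W(a)$. Hence $C\Omega_{S'}\subset W(a)$, and by (1) the balls embed into ${\rm int}(X_{W(a)})$. Lemma 3.3 gives
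$$\tfrac14ke^{-2s}\le8C^2\sum_{t\in S'}\min(k,2e^{4t})\,e^{-2t}.$$
Dividing by $\frac14ke^{-2s}$, we get
$$1\le32C^2\sum_{t\in S'}\min\big(1,4e^{4(t-s)}\big)e^{2(s-t)}\le128C^2\sum_{t\in S'}e^{-2|s-t|}.$$
So ${\rm dist}(s,S')\le\ln C+\frac12\ln(128m)$. Now exchange $S$ and $S'$. ∎

*Proof of Theorem C.* Write $|v|=|v|_\infty$. For $v\in\mathbb R^N$, set $v_{N+1}=0$ and
$$S(v)=\{4j|v|+v_j\mid1\le j\le N+1\}\subset[0,\infty).$$
Then $d:=d_H(S(v),S(w))\le(4N+5)|v-w|$.

Conversely, assume $|v|\ge|w|$. Comparing the largest elements of the two sets gives $4(N+1)(|v|-|w|)\le d$. For each $j$, the point $4j|v|+v_j$ lies within $d$ of some $4i|w|+w_i$. Therefore
$$\big|4(j-i)|v|+v_j-w_i\big|\le2d.$$
If $i=j$, the left side equals $|v_j-w_j|$. If $i\ne j$, it is at least $2|v|\ge|v_j-w_j|$. Thus $|v-w|\le2d$. By Proposition 3.4, the map $v\mapsto U_{S(v)}$ is a quasi-isometric embedding.

It remains to make the domains smooth and star-shaped. The rectangles of $\Omega_S$ have a common interior point. Translating it to the origin does not change the symplectomorphism type of any $C\cdot U_S$, and gives a fiber with a positive continuous radial function. Choose a smooth star-shaped fiber between this one and its double. The resulting domain lies in $\mathcal T$, within distance $\ln2$ of $U_S$. ∎

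*Proof of Theorem D.* Let $\varphi:\mathbb T^n\times A\to\mathbb T^n\times A'$ be an embedding of the kind allowed by $d_{\rm HBM}$. For $p\in A$, Lemma 3.2 applies to $f=\varphi(\cdot,p)$ and $\alpha=p\cdot dq$. So the image of $\varphi$ meets $\mathbb T^n\times\{p\}$, and $p\in A'$. Such an embedding therefore exists exactly when $A\subset A'$.

Choose smooth functions $\chi_1,\dots,\chi_N:S^{n-1}\to[0,1]$, each with maximum $1$, whose supports are disjoint and lie in the open positive orthant. Let $A_v$ have radial function $\exp\sum v_j\chi_j$, and put $\Omega_v=A_v\cap\mathbb R^n_{\ge0}$. By the first paragraph,
$$d_{\rm HBM}(\mathbb T^n\times A_v,\mathbb T^n\times A_w)=d_{\rm HBM}(X_{\Omega_v},X_{\Omega_w})=\max_{S^{n-1}}\Big|\sum_j(v_j-w_j)\chi_j\Big|=|v-w|_\infty.\qquad∎$$

### 3.5. Proof of Theorem E

Write $X=\mathbb T^2\times A$, so that $F=h_A$, and put $s=s(A)$. For $M\in GL_2(\mathbb Z)$, the map $(q,p)\mapsto((M^{T})^{-1}q,Mp)$ preserves $\lambda$. We may therefore change the lattice basis without changing $c(X)$ or $s$.

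**Upper bound.** A vector $m$ attaining the minimum in (3) is primitive, so we may take it to be $(1,0)$. Since $A=-A$, we then have $A\subset\{|p_1|\le s\}$. For any $\epsilon>0$, translate $A$ into $(0,2s+\epsilon)\times(0,\infty)$. Then (1) embeds $X$ into $Z(2s+\epsilon)$. Hence $c(X)\le2s$.

**A lattice vector.** We claim that $su\in A$ for some $u\in\mathbb Z^2\setminus\{0\}$.

Under hypothesis 1, the inequality $h_A(1,0)\ge s$ gives a point $(s,y)\in A$. By symmetry $(s,-y)\in A$, and by convexity $(s,0)\in A$.

Under hypothesis 2, formula (3) gives ${\rm area}(s^{-1}A)\ge4$, and Minkowski's theorem applies.

**Lower bound.** By convexity we may take $u$ primitive, and after a change of basis $u=(1,0)$. Since $h_A(0,1)\ge s$, the body $A$ also contains $(ts,s)$ for some real $t$. It therefore contains the parallelogram with vertices $\pm(s,0)$ and $\pm(ts,s)$. This parallelogram contains the image of $\Diamond(s)$ under $p\mapsto(p_1+tp_2,p_2)$.

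Consider the map
$$Q\times\Diamond(s)\to\mathbb T^2\times A,\qquad(q_1,q_2,p_1,p_2)\mapsto(q_1,\ q_2-tq_1,\ p_1+tp_2,\ p_2).$$
It preserves $\lambda$. It is injective even when $t$ is not an integer: on $Q$, the class of $q_1$ modulo $\mathbb Z$ determines $q_1$, and then the class of $q_2-tq_1$ determines $q_2$.

By Lemma 3.1, $B(a)$ embeds into $X$ for every $a<2s$. Hence $c(X)\ge2s$. ∎
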